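\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Sharp estimates for essential edges\\ in Poisson random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ess}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\sm}{\setminus}
\newcommand{\convdistn}{\stackrel{d}{\rightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a Poisson random hypergraph on $N$ vertices, hypergraph collapse removes a random number $T$ of vertices. A hyperedge is \emph{essential} if deleting it beforehand would make $T$ smaller. Goldschmidt and Norris proved a law of large numbers for the number of essential hyperedges, for fixed parameters satisfying a moment condition and a non-degeneracy condition. We show that, with no condition on the parameters, this number differs from $(N-T)\log(N/(N-T))$ by at most $CN^{2/3}$ in mean, where $C$ is an absolute constant. The exponent $2/3$ is best possible. We also prove a convex-order inequality, which gives an exponential rate in the law of large numbers, and we find the limiting fluctuations. These are Gaussian for generic parameters, and in general non-Gaussian for critical ones.
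\end{abstract}

\section{Introduction}

The Poisson random hypergraphs of Darling and Norris~\cite{DN} have one free parameter for each size of edge. This freedom allows hypergraph collapse to show many kinds of critical behaviour, and limit theorems for it usually carry hypotheses which exclude some of them. We show that the relation between essential edges and identifiable vertices needs no such hypothesis.

Let $V$ be a set of $N$ vertices and let $(\beta_k:k\ge1)$ be non-negative reals. Over each non-empty $A\subseteq V$ place $\Lambda(A)$ hyperedges, where the $\Lambda(A)$ are independent and
\[
\Lambda(A)\sim\mathrm{Poisson}(\lambda_{|A|}),\qquad \lambda_k=N\beta_k\Big/\binom Nk .
\]
Parallel hyperedges are regarded as distinct. We write $\Lambda-e$ for $\Lambda$ with the hyperedge $e$ deleted, and $\Lambda+1_A$ for $\Lambda$ with one more hyperedge over $A$.

A hyperedge with exactly one vertex not yet removed is a \emph{patch} on that vertex. \emph{Collapse} removes patched vertices one at a time until there are none, each removal \emph{using} one patch. The set $V^*=V^*(\Lambda)$ of vertices removed does not depend on the order, and increases with $\Lambda$ (see~\cite{DN}). Its elements, and the hyperedges contained in it, are called \emph{identifiable}. Put $T=T(\Lambda)=|V^*|$. A hyperedge $e$ is \emph{essential} if $T(\Lambda-e)<T(\Lambda)$. Let $\Ess(N,k)$ count the essential $k$-edges, and let $\Ess=\sum_k\Ess(N,k)$.

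To describe earlier work, set
\[
\beta(t)=\sum_{k\ge1}\beta_kt^k,\qquad f(t)=\beta'(t)+\log(1-t),\qquad h(t)=-(1-t)\log(1-t),
\]
with $h(1)=0$. Some of our statements concern fixed parameters, and for these we assume:
\begin{itemize}
\item[(A)] $\beta$ does not depend on $N$, $\beta_1>0$, and $f(t)<0$ for some $t\in(0,1)$.
\end{itemize}
If $\beta_1=0$ then nothing is identifiable. The last condition holds whenever $\sum k\beta_k<\infty$. Under (A), let $t^*=\inf\{t:f(t)<0\}$. Then $f$ is analytic near $[0,t^*]$, where it has finitely many zeros $0<z_1<\dots<z_p=t^*$. Write
\[
f(t)\sim a_i(t-z_i)^{q_i}\quad\text{as }t\to z_i .
\]
For $i<p$ the order $q_i$ is even and $a_i>0$, while $q_p$ is odd and $a_p<0$. Let $W$ be a standard Brownian motion and put $G_i=W(z_i/(1-z_i))$. Let $I$ be the first $i<p$ with $G_i<0$, and let $I=p$ if there is none.

\begin{thm}[Darling and Norris~\cite{DN}]\label{thm:DN}
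Under \textup{(A)}, $T/N\convdistn z_I$.
\end{thm}

\begin{thm}[Goldschmidt and Norris~\cite{GN}]\label{thm:GN}
Assume \textup{(A)}, $\sum k\beta_k<\infty$ and $p=1$. Then, in probability,
\[
\Ess(N,k)/N\to k\beta_k(1-t^*)(t^*)^{k-1},\qquad \Ess/N\to h(t^*).
\]
\end{thm}

Theorem~\ref{thm:GN} comes with no rate, and we know of no later improvement of it. A remark in~\cite{DLN} quotes it in a case where $p=2$, but that case is excluded in~\cite{GN}. For patch-free hypergraphs, critical scalings and a functional central limit theorem for the collapse process were found by Goldschmidt~\cite{Gold}.

We shall use a random variable $B_\alpha$ with the Borel$(\alpha)$ law, that of the total size of a branching process with Poisson$(\alpha)$ offspring. Stirling's formula applied to $\P(B_\alpha=\ell)=e^{-\alpha\ell}(\alpha\ell)^{\ell-1}/\ell!$, together with $\P(B_{1+\epsilon}=\infty)\le2\epsilon$, gives for $\ell\ge1$
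\begin{align}
\P(B_{1+\epsilon}>\ell)&\le2\epsilon+\ell^{-1/2}&&(\epsilon\ge0),\label{B1}\\
\P(B_{1-\epsilon}>\ell)&\le Ce^{-\epsilon^2\ell/2}&&(0\le\epsilon\le\tfrac12),\label{B2}\\
\P(B_{1-\epsilon}\ge\ell)&\ge\ell^{-1/2}/C&&(0\le\epsilon\le\tfrac12,\ \epsilon^2\ell\le1).\label{B3}
\end{align}
Throughout, $C$ is an absolute constant whose value may change. In arguments made under (A), constants may depend on the fixed data.

\section{Essential edges}

We treat all sizes of edge together by using a bounded real sequence of weights $w=(w_k)$. Define
\begin{gather*}
\Ess_w=\sum_kw_k\Ess(N,k),\qquad \mu_w(n)=\sum_{k=1}^Nw_k\lambda_k\binom n{k-1},\\
\Phi_w(n)=(N-n)\mu_w(n),\qquad g_w(t)=(1-t)\sum_kw_kk\beta_kt^{k-1}.
\end{gather*}
The subscript is dropped when $w=\one=(1,1,\dots)$. Thus $\Phi(n)$ is the mean number of hyperedges with exactly one vertex outside a given set of size $n$. Our main result is the following.

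\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $N$, every sequence $(\beta_k)$ and all weights with $|w_k|\le1$,
\begin{align}
\E\,|\Ess_w-\Phi_w(T)|&\le CN^{2/3},\label{main1}\\
\E\,|\Ess-Nh(T/N)|&\le CN^{2/3}.\label{main2}
\end{align}
The exponent cannot be improved, even under the hypotheses of Theorem~\ref{thm:GN}: if $\beta(t)=(\log2-\frac12)t+\frac23t^3$, then
\begin{equation}\label{main3}
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\P\big(|\Ess-Nh(T/N)|\le\eta N^{2/3}\big)=0 .
\end{equation}
\end{thm}

So, however the parameters depend on $N$, if $T/N\convdistn Z$ then $(T/N,\Ess/N)\convdistn(Z,h(Z))$. If also $\beta_k$ is fixed, then $\Ess(N,k)/N\convdistn k\beta_k(1-Z)Z^{k-1}$. With Theorem~\ref{thm:DN}, this extends Theorem~\ref{thm:GN} to every $p$ and removes the moment condition.

The next result compares $\Ess_w$ with $\Phi_w(T)$ without any error term.

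\begin{thm}\label{thm:convex}
For every $N$, every $(\beta_k)$, all weights $0\le w_k\le1$ and every convex $\varphi:\mathbb R\to\mathbb R$,
\begin{equation}\label{cx}
\E\,\varphi(T-\Ess_w)\le\E\,\varphi(T-\Phi_w(T)).
\end{equation}
If \textup{(A)} holds and $p=1$, then for all such weights and all $\epsilon>0$,
\begin{equation}\label{exp}
\limsup_{N\to\infty}N^{-1}\log\P\big(|\Ess_w/N-g_w(t^*)|>\epsilon\big)<0 .
\end{equation}
\end{thm}

Finally we describe the fluctuations under (A). Let $X$ be the smallest real root of $a_Ix^{q_I}+G_I=0$. Let $I_N$ be the index of the zero $z_i$ nearest to $T/N$, and put $s_N=N^{1/(2q_{I_N})}$. Write $\gamma=(1-t^*)\beta''(t^*)$, so that $\gamma<1$ exactly when $q_p=1$. In that case define, with $w^2=(w_k^2)$,
\[
Q(w)=g_{w^2}(t^*)+\frac{g_w(t^*)^2}{(1-t^*)(1-\gamma)} .
\]

\begin{thm}\label{thm:fluct}
Assume \textup{(A)}. For all bounded weights $w$,
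\[
\Big(I_N,\ s_N\big(\tfrac TN-z_{I_N}\big),\ s_N\big(\tfrac{\Ess_w}N-g_w(z_{I_N})\big)\Big)\convdistn\big(I,\ X,\ g_w'(z_I)X+D_w\big).
\]
Here $D_w=0$ on $\{q_I\ge2\}$. If $q_p=1$, the law of $(X,D_w)$ on $\{I=p\}$ is given by
\begin{equation}\label{cf}
\E\big[e^{\im(uX+\theta D_w)};I=p\big]=\E\big[e^{\im uX};I=p\big]\exp\Big(-\frac{u\theta g_w(t^*)}{1-\gamma}-\frac{\theta^2Q(w)}2\Big).
\end{equation}
\end{thm}

In the generic case $p=q_p=1$, the variable $X$ is centred normal with variance $t^*(1-t^*)/(1-\gamma)^2$. Hence $T$, $\Ess$ and the $\Ess(N,k)$ are jointly asymptotically normal. In particular, with $b^*=-\log(1-t^*)$,
\[
\frac{\Ess-Nh(t^*)}{\sqrt N}\convdistn\mathcal N\Big(0,\ (1-t^*)\Big[\frac{t^*(\gamma-b^*)^2}{(1-\gamma)^2}+\frac{b^*(1+\gamma-b^*)}{1-\gamma}\Big]\Big).
\]
In the example of Theorem~\ref{thm:main}, the fluctuations of $\Ess$ have order $N^{5/6}$, and the limit is a multiple of the cube root of a normal variable.

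At a multiple zero with $g_w'(z_i)=0$ (for $\Ess$ this means $z_i=1-1/e$), the limit for $\Ess_w$ in Theorem~\ref{thm:fluct} is zero. We do not identify the next order there. Nor do we identify the limit law of the error in (\ref{main3}).

\section{Essential edges in random graphs}

This section is for orientation and is not used in the proofs. Suppose $\beta_k=0$ for $k\ge3$, and draw each 1-edge as an edge to an extra root vertex. The essential edges are then the bridges in the component of the root, and $T-\Ess$ is roughly the size of the 2-core of that component.

Add an edge which joins on another component, of size $\tau$. This creates at most $\tau$ bridges, so $T-\Ess$ cannot decrease; that is the reason for (\ref{cx}). Usually the other component is a tree. Then $T-\Ess$ is unchanged, while $\Ess-\Phi(T)$ moves by an amount of order $\tau$. This suggests that $\Ess-\Phi(T)$ has variance of order $N\,\E\tau$. In a critical random graph $\E\tau$ has order $N^{1/3}$, which explains the exponent $2/3$. For hypergraphs, the difficulty is that collapse may stop just before a supercritical phase, so that $\tau$ can be very large.

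For the giant component of a random graph, joint asymptotic normality of the 2-core and its mantle of trees was proved by Pittel and Wormald~\cite{PW}. The generic case of Theorem~\ref{thm:fluct} is a hypergraph counterpart of their result. Separating a core from a Gaussian contribution of attached trees is also the idea of the smoothing arguments in~\cite{BCK,BR}.

\section{Adding a hyperedge}

Call a set $A$ \emph{pivotal} for $\Lambda$ if $|A\sm V^*|=1$. These are exactly the sets for which $T(\Lambda+1_A)>T(\Lambda)$, as observed in~\cite[Proposition 4.1]{GN}. The sum of $w_{|A|}\lambda_{|A|}$ over the pivotal sets is $\Phi_w(T)$.

For $c\ge0$, let $\Ess^c_w$ be the total weight of the essential hyperedges $e$ with $T(\Lambda-e)\ge c$. Put
\[
\Delta^c_w=\Ess^c_w-\Phi_w(T)1_{\{T\ge c\}},\qquad\Delta_w=\Delta^0_w=\Ess_w-\Phi_w(T).
\]

\begin{prop}\label{prop:ibp}
For every bounded function $F$,
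\[
\E[\Delta^c_wF(\Lambda)]=\E\Big[1_{\{T\ge c\}}\sum_{A\text{ pivotal}}w_{|A|}\lambda_{|A|}\big(F(\Lambda+1_A)-F(\Lambda)\big)\Big].
\]
\end{prop}

\begin{proof}
Mecke's formula for independent Poisson variables states that
\begin{equation}\label{mecke}
\E\sum_{e}G(e,\Lambda-e)=\sum_A\lambda_{|A|}\,\E\,G(A,\Lambda),
\end{equation}
where the first sum is over the hyperedges of $\Lambda$. A hyperedge $e$ is essential if and only if its vertex set is pivotal for $\Lambda-e$. Take $G(A,\Lambda)=w_{|A|}F(\Lambda+1_A)$ when $A$ is pivotal and $T(\Lambda)\ge c$, and $G=0$ otherwise. Then subtract $\E[\Phi_w(T)1_{\{T\ge c\}}F(\Lambda)]$ from both sides.
\end{proof}

Thus $\Delta_w$ is a Kabanov--Skorohod integral. Last and Molchanov~\cite{LM} use such integrals in the same way for Poisson hulls. Their axioms fail here, since the essential hyperedges need not generate $V^*$. Deriving concentration from an identity of this kind is in the spirit of~\cite{Chatterjee}.

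Now fix a pivotal set $A$ and let $\Lambda'=\Lambda+1_A$. The set $\mathcal D=V^*(\Lambda')\sm V^*$ is the \emph{domain} of the vertex of $A$ outside $V^*$. Write $\tau=|\mathcal D|$. Call a hyperedge \emph{new} if it is identifiable in $\Lambda'$ and meets $\mathcal D$. We say that $\mathcal D$ is a \emph{tree} if there are exactly $\tau$ new hyperedges.

\begin{lemma}\label{lem:add}
\textup{(i)} At most $\tau$ essential hyperedges of $\Lambda'$ fail to be essential hyperedges of $\Lambda$.

\textup{(ii)} If $\mathcal D$ is a tree, then the essential hyperedges of $\Lambda'$ are those of $\Lambda$ together with the $\tau$ new ones.
\end{lemma}

\begin{proof}
Collapse $\Lambda'$ by first removing $V^*$, and let $e_u$ be the hyperedge used to remove $u\in\mathcal D$. These $\tau$ hyperedges are new, and they include the added one. Suppose that $e$ is not among them and is not essential in $\Lambda$. In $\Lambda'-e$ we can remove $V^*$, and then remove $\mathcal D$ using the $e_u$. So $e$ is not essential in $\Lambda'$. This proves (i).

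In case (ii), the $e_u$ are the only new hyperedges. Consider any collapse of $\Lambda'-e$, for any $e$. It uses only hyperedges identifiable in $\Lambda'$. Hence each vertex of $\mathcal D$ which it removes uses up one of the $e_u$, and so every $e_u$ is essential.

We claim that no $e_u$ is used to remove a vertex of $V^*$. If one were, let $S$ be the set of vertices of $\mathcal D$ removed earlier. By then $|S|+1$ of the $e_u$ would have been used, and each would have $u\in S$ because $u\in e_u$. This is impossible. So vertices of $V^*$ are removed only by hyperedges of $\Lambda$ lying inside $V^*$. It follows that an essential hyperedge of $\Lambda$ stays essential in $\Lambda'$. By (i), there are no others.
\end{proof}

Suppose $0\le w_k\le1$. Then $\mu_w$ is non-decreasing, so $\Phi_w(T)-\Phi_w(T+\tau)\le\tau\mu(T)$. By Lemma~\ref{lem:add}(i),
\begin{equation}\label{onesided}
\Ess_w(\Lambda')-\Ess_w(\Lambda)\le\tau,\qquad\Delta_w(\Lambda')-\Delta_w(\Lambda)\le(1+\mu(T))\tau .
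\end{equation}

\section{The collapse process}

We reveal $\Lambda$ as it collapses, as in~\cite{DN,DLN,GN}. First inspect the singletons. At step $j\ge0$, when $j$ vertices have gone, remove the patched vertex $v$ with the lowest label. Then inspect all sets which contain $v$ and exactly one unremoved vertex $u$. None of these sets has been inspected before. For each of the $N-j-1$ choices of $u$ we therefore find, independently, a Poisson number of hyperedges with mean
\[
\nu(j)=\mu(j+1)-\mu(j)=\sum_{k=2}^N\lambda_k\binom j{k-2}.
\]
Note that $\nu$ is convex. The total weight found at step $j$ has mean $r_w(j)=(N-j-1)(\mu_w(j+1)-\mu_w(j))$, and
\begin{equation}\label{dPhi}
\Phi_w(j+1)-\Phi_w(j)=r_w(j)-\mu_w(j).
\end{equation}
Let $Y_j$ be the number of patched vertices after $j$ removals. Then $Y_0\sim\mathrm{Bin}(N,1-e^{-\mu(0)})$ and
\begin{equation}\label{chain}
Y_{j+1}=Y_j-1+\mathrm{Bin}(N-j-Y_j,\,1-e^{-\nu(j)})
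\end{equation}
until the time $T$ at which $Y$ reaches $0$.

Let $\mathcal F$ be the $\sigma$-field generated by this exploration. It determines the identifiable hyperedges, and hence every $\Delta^c_w$. Adding a hyperedge over a pivotal set restarts the exploration at time $T$ with $Y_T=1$. It then runs for $\tau$ more steps, and the hyperedges it finds are the other new hyperedges.

Write $\P_n$ and $\E_n$ for the law of the exploration restarted at time $n<N$, with $Y_j=0$ for $j\ge n+\tau$. Given $\mathcal F$, the restarted exploration has law $\P_T$, whichever pivotal set is chosen. Suppose $r(j)\le\alpha$ for $n\le j<n+L$. Then $\min(\tau,L)$, and the number of hyperedges found in that many steps, are both at most $B_\alpha$ in a suitable coupling.

\begin{lemma}\label{lem:tree}
If $r(j)\le1+1/L$ for $n\le j<\min(n+L,N)$, then
\[
\P_n(\tau\le L,\ \mathcal D\text{ is not a tree})\le2\sum_{n\le j<\min(n+L,N)}\nu(j).
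\]
\end{lemma}

\begin{proof}
In this range $\E_nY_{j+1}\le\E_nY_j+1/L$, so $\E_nY_j\le2$. The domain is a tree unless some hyperedge is found on a vertex which is already patched, possibly in the same step. Given $Y_j\ge1$, the mean number of such hyperedges at step $j$ is at most $(Y_j-1)\nu(j)+r(j)\nu(j)/2\le Y_j\nu(j)$.
\end{proof}

For the law of $T$ we use the threshold construction of epidemic theory~\cite{Sellke,ST}. Let $\xi_1,\dots,\xi_N$ be independent standard exponential variables and let $U(x)=\#\{i:\xi_i>x\}$. By lack of memory, (\ref{chain}) is realized by
\begin{equation}\label{threshold}
Y_j=N-j-U(\mu(j)),\qquad T=\min\{j:Y_j\le0\}.
\end{equation}
The Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart} states that
\begin{equation}\label{DKW}
\P\Big(\sup_{x\ge0}|U(x)-Ne^{-x}|>y\Big)\le2e^{-2y^2/N}.
\end{equation}

The next lemma is a form of the familiar square-root bound for increasing events. Let $\P^\theta$ denote the law when all the $\beta_k$ are multiplied by $\theta$.

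\begin{lemma}\label{lem:influence}
For every $c$ we have $\frac d{d\theta}\P^\theta(T\ge c)\le\sqrt N/(2\theta)$, and
\[
\E\big[\Phi(T)\,\P_T(T<c\le T+\tau)\big]\le\sqrt N/2 .
\]
\end{lemma}

\begin{proof}
Under $\P^\theta$ we may use (\ref{threshold}) with the $\xi_i$ of rate $\theta$. The derivative is then $\E^\theta[(1_{\{T\ge c\}}-\frac12)\sum_i(\theta^{-1}-\xi_i)]$, which is at most $\sqrt N/(2\theta)$ by Cauchy--Schwarz. Differentiating the Poisson probabilities instead, the derivative at $\theta=1$ is $\sum_A\lambda_{|A|}\P(T(\Lambda)<c\le T(\Lambda+1_A))$. This is the expectation in the statement.
\end{proof}

\begin{lemma}\label{lem:h}
Let $\Gamma=\{T<N,\ \mu(T)>2+\log(N/(N-T))\}$. Then
\[
\E[\Phi(T)^2;\Gamma]\le CN,\qquad\E\big[(\Phi(T)-Nh(T/N))^2\big]\le CN .
\]
\end{lemma}

\begin{proof}
Let $m=N-n\ge1$ and suppose $x=\mu(n)-\log(N/m)>2$. If $T=n$ then $U(\mu(n))=m$, so
\[
\P(T=n)\le\binom Nme^{-m\mu(n)}\le e^{-m(x-1)}\le4x^{-2}e^{-m}.
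\]
Also $\Phi(n)\le mx(1+\log N)$. Summing over $m$ gives the first bound.

On $\Gamma$ we have $0\le Nh(T/N)\le\Phi(T)$, and if $T=N$ both vanish. Otherwise put $m=N-T=U(\mu(T))$ and $m'=Ne^{-\mu(T)}$. Then $m\le e^2m'$, and so
\[
|\Phi(T)-Nh(T/N)|=m|\log(m/m')|\le e^2|m-m'| .
\]
Now apply (\ref{DKW}).
\end{proof}

For the rest of this section assume (A). Fix $t_1\in(t^*,1)$, smaller than the radius of convergence of $\beta$, with $f<0$ on $(t^*,t_1]$. In terms of falling factorials,
\[
\lambda_k\binom j{k-1}=k\beta_k\frac{(j)_{k-1}}{(N-1)_{k-1}},\qquad\lambda_k\binom j{k-2}=\frac{k(k-1)\beta_k}{N-1}\,\frac{(j)_{k-2}}{(N-2)_{k-2}} .
\]
Comparing sampling with and without replacement shows that
\[
0\le(j/m)^s-(j)_s/(m)_s\le\tbinom s2(j/m)^{s-1}/m\qquad(j,s\le m).
\]
Hence, uniformly for $t=j/N\le t_1$,
\begin{equation}\label{approx}
\mu_w(j)=\frac{g_w(t)}{1-t}+O(1/N),\qquad r(j)=(1-t)\beta''(t)+O(1/N).
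\end{equation}

The following refinement of Theorem~\ref{thm:DN} is proved by a standard empirical-process argument; compare~\cite{ST,JL}.

\begin{prop}\label{prop:T}
Assume \textup{(A)}. For each $\delta>0$, the probability that $|T/N-z_{I_N}|>\delta$ is exponentially small in $N$. Moreover, $(I_N,s_N(T/N-z_{I_N}))\convdistn(I,X)$.
\end{prop}

\begin{proof}
Put $W_N(x)=\sqrt N(1-e^xU(x)/N)$. By (\ref{threshold}) and (\ref{approx}), for $t=j/N\le t_1$,
\begin{equation}\label{walk}
N^{-1/2}e^{\mu(j)}Y_j=\sqrt N(e^{f(t)}-1)+W_N(\mu(j))+O(N^{-1/2}).
\end{equation}
Since $f(t_1)<0$, the first claim follows from (\ref{DKW}).

By Donsker's theorem, $W_N(x)$ converges in distribution to $W(e^x-1)$, locally uniformly. We may suppose that the convergence is almost sure. Note that $e^{\beta'(z_i)}-1=z_i/(1-z_i)$. So for $t=z_i+xN^{-1/(2q_i)}$, the right side of (\ref{walk}) converges to $a_ix^{q_i}+G_i$, locally uniformly in $x$. Outside the windows $|x|\le K$ it is positive for all $t<t^*$, once $K$ and then $N$ are large enough. Almost surely no $G_i$ vanishes. The right side is therefore positive throughout the $i$th window for $i<I$, and in the $I$th window it first becomes non-positive at $x=X+o(1)$.
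\end{proof}

\section{Large domains}

We return to arbitrary parameters. The key estimate says that, on average, domains are no larger than in a critical branching process.

\begin{prop}\label{prop:key}
We have $\E\big[\Phi(T)\,\E_T\min\big(1,\tau/(N-T)^{2/3}\big)\big]\le CN^{2/3}$.
\end{prop}

To prove this we choose $O(N^{1/6})$ deterministic times, called checkpoints. We show that a domain which enters a supercritical phase has a good chance of reaching one. Lemma~\ref{lem:influence} then bounds the contribution of each checkpoint by $\sqrt N/2$.

For each $M\in\{16,32,64,\dots\}$ with $M<N$, consider the \emph{block} of times $j\ge0$ with $M<N-j\le2M$, and put $\epsilon=M^{-1/3}$. Call a time $j$ in the block \emph{high} if $(N-j)\nu(j)>1+3\epsilon$, and \emph{low} if $(N-j)\nu(j)<1+2\epsilon$. The \emph{checkpoints} of the block are the time $N-M$, and every time which is the first low time after some high time of the block.

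\begin{lemma}\label{lem:count}
There are at most $CN^{1/6}$ checkpoints in all.
\end{lemma}

\begin{proof}
Let $a<c$ be two low checkpoints in the same block. There is a high time $b$ with $a<b<c$. By convexity of $\nu$,
\begin{align*}
\frac{1+3\epsilon}{N-b}<\nu(b)&\le\frac{c-b}{c-a}\,\frac{1+2\epsilon}{N-a}+\frac{b-a}{c-a}\,\frac{1+2\epsilon}{N-c}\\
&=\frac{1+2\epsilon}{N-b}\Big(1+\frac{(b-a)(c-b)}{(N-a)(N-c)}\Big).
\end{align*}
Hence $(c-a)^2/(4M^2)>\epsilon/(1+2\epsilon)>\epsilon/4$, and so $c-a>M^{5/6}$. The block therefore has at most $M^{1/6}+2$ checkpoints. Sum over $M$.
\end{proof}

\begin{lemma}\label{lem:escape}
For each $n$ in a block, there is a checkpoint $c>n$ such that
\[
\E_n\min(1,\epsilon^2\tau)\le C\epsilon+C\,\P_n(n+\tau\ge c).
\]
\end{lemma}

\begin{proof}
Let $b$ be the first high time in the block with $b\ge n$, and let $c$ be the first low time in the block after $b$. Take either to be $N-M$ if it does not exist. Then $c$ is a checkpoint and $c>n$. Put $L=\lceil\epsilon^{-2}\rceil$ and $\rho=n+\tau$. We have
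\begin{equation}\label{split}
\min(\tau,L)\le\min(\tau,b-n,L)+\sum_{b\le j<\min(c,b+L)}1_{\{\rho>j\}}+L1_{\{\rho\ge c\}} .
\end{equation}
For $n\le j<b$ we have $r(j)\le1+3\epsilon$. By (\ref{B1}), the first term on the right has mean at most $1+6\epsilon L+2\sqrt L\le C/\epsilon$.

For the second term, define
\[
R_j=\exp\Big(-\frac{\epsilon M}2\,\frac{Y_j}{N-j}\Big),\qquad b\le j\le c .
\]
Let $b\le j<c$ and condition on $Y_j=y\ge1$. Write $m=N-j$ and $\theta=\epsilon M/(2(m-1))$, so that $\epsilon/4\le\theta\le\epsilon/2$ and $R_j=e^{-\theta(y-y/m)}$. The time $j$ is not low and $\epsilon m>6$, so
\[
1-e^{-\nu(j)}\ge\frac{1+2\epsilon}m-\frac2{m^2}\ge\frac{1+\epsilon}m .
\]
It follows from (\ref{chain}) that
\begin{align*}
\E_n[R_{j+1}\mid Y_j=y]&\le\exp\big(-\theta(y-1)-(1-y/m)(1+\epsilon)(1-e^{-\theta})\big)\\
&=R_j\exp\big(-(1-y/m)[(1+\epsilon)(1-e^{-\theta})-\theta]\big)\\
&\le R_j\exp\big(-(1-y/m)\epsilon^2/8\big).
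\end{align*}
In the last line we used $(1+\epsilon)(1-e^{-\theta})-\theta\ge\theta(\epsilon-\theta)$. Since $R_j=1$ for $j\ge\rho$, the process $R$ is a supermartingale.

If $y\ge1$ and $R_j>1/2$, then $y/m<1/2$, and the conditional mean of $R_j-R_{j+1}$ is at least $\epsilon^2/64$. If $R_j\le1/2$, then $2(1-R_j)\ge1$. Therefore
\[
\P_n(\rho>j)\le64\epsilon^{-2}\,\E_n[R_j-R_{j+1}]+2\,\E_n[1-R_j].
\]
Now $R_b\le1$, and $\E_n[1-R_j]\le\E_n[1-R_c]\le\P_n(\rho\ge c)$ for $b\le j\le c$. So the second term in (\ref{split}) has mean at most $(64\epsilon^{-2}+2L)\P_n(\rho\ge c)$. Finally, $\min(1,\epsilon^2\tau)\le\epsilon^2\min(\tau,L)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
For $m=N-n\ge1$ we have
\[
\E_n\min(1,\tau/m^{2/3})\le Cm^{-1/3}+C\sum_c\P_n(n<c\le n+\tau),
\]
where the sum is over all checkpoints. This is trivial for $m\le16$, and otherwise follows from Lemma~\ref{lem:escape}. By Lemmas~\ref{lem:influence} and~\ref{lem:count}, the expectation in the proposition is at most
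\[
C\,\E[(N-T)^{2/3}\mu(T)]+CN^{1/6}N^{1/2}.
\]
The event $\Gamma$ contributes at most $C\sqrt N$ to the first term, by Lemma~\ref{lem:h}. Off $\Gamma$, if $T<N$, then
\begin{equation}\label{mu}
1+\mu(T)\le3+\log\frac N{N-T}\le3\Big(\frac N{N-T}\Big)^{2/3}.
\end{equation}
The result follows.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:convex}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By splitting $w$ into positive and negative parts, we may assume $0\le w_k\le1$. Let $\phi(x)=\max(-1,\min(1,xN^{-2/3}))$, so that $|x|\le N^{2/3}+x\phi(x)$. Since $\phi$ is non-decreasing, Proposition~\ref{prop:ibp} and (\ref{onesided}) give
\[
\E[\Delta_w\phi(\Delta_w)]\le\E\Big[\Phi(T)\,\E_T\min\big(2,(1+\mu(T))\tau N^{-2/3}\big)\Big].
\]
The event $\Gamma$ contributes at most $C\sqrt N$. Off $\Gamma$, the minimum is at most $3\min(1,\tau/(N-T)^{2/3})$, by (\ref{mu}). So Proposition~\ref{prop:key} gives (\ref{main1}), and Lemma~\ref{lem:h} then gives (\ref{main2}).

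Now take $\beta(t)=(\log2-\frac12)t+\frac23t^3$. Then $f(\frac12)=0$ and $f'(t)=-(1-2t)^2/(1-t)$, so $p=1$, $t^*=\frac12$ and $q_1=3$. By Proposition~\ref{prop:T}, the sequence $(T-N/2)/N^{5/6}$ is tight. Also $\mu(j)\ge\beta_1>\frac16$, $\Phi(j)\le CN$ and
\[
\nu(j)=\frac{4j}{(N-1)(N-2)},\qquad r(j)=\frac{N-1}{N-2}\Big(1-\Big(1-\frac{2j}{N-1}\Big)^2\Big).
\]
Let $N$ be large and put $L=\lfloor N^{2/3}\rfloor$. By (\ref{B1}) and Lemma~\ref{lem:tree}, for every $n<N$,
\begin{equation}\label{nottree}
\P_n(\mathcal D\text{ is not a tree})\le CN^{-1/3}.
\end{equation}
If $\mathcal D$ is a tree then, by Lemma~\ref{lem:add}(ii) and (\ref{dPhi}),
\begin{equation}\label{jump}
\Delta(\Lambda')-\Delta(\Lambda)=\sum_{j=T}^{T+\tau-1}\big(1-r(j)+\mu(j)\big)\ge\tau/10 .
\end{equation}

Fix $K\ge1$ and suppose $|n-N/2|\le KN^{5/6}$. For $n\le j<n+L$ we have $r(j)\ge1-\epsilon$, where $\epsilon=CK^2N^{-1/3}$. When $\mathcal D$ is a tree, each hyperedge found patches a fresh vertex. So we can couple the exploration with $B_{1-\epsilon}$ in such a way that $\tau\ge\min(B_{1-\epsilon},L)$ on that event. If $\eta>0$ is small enough in terms of $K$, then (\ref{B3}) and (\ref{nottree}) give
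\begin{equation}\label{lower}
\P_n(\tau\ge10\eta L,\ \mathcal D\text{ is a tree})\ge(\eta L)^{-1/2}/C-CN^{-1/3}.
\end{equation}

Apply Proposition~\ref{prop:ibp} with $F=\max(-1,\min(1,\Delta/(2\eta L)))$. By (\ref{jump}), the increment of $F$ is non-negative whenever $\mathcal D$ is a tree. It is at least $\frac12$ if, in addition, $|\Delta|\le\eta L$ and $\tau\ge10\eta L$. It is always at least $-2$. Since $\Delta$ is $\mathcal F$-measurable, and $\Phi(n)\ge N/C$ for $n$ as above, (\ref{nottree}) and (\ref{lower}) yield
\[
\E|\Delta|\ge\E[\Delta F]\ge\frac N{C\sqrt{\eta L}}\,\P\big(|\Delta|\le\eta L,\ |T-N/2|\le KN^{5/6}\big)-CN^{2/3}.
\]
Here $C$ does not depend on $K$ or $\eta$. By (\ref{main1}), the probability on the right is at most $C\sqrt\eta$ for large $N$. Let $\eta\to0$ and then $K\to\infty$. In view of Lemma~\ref{lem:h}, this proves (\ref{main3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
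Let $\varphi'$ be the right derivative of $\varphi$. By (\ref{onesided}), adding a hyperedge over a pivotal set cannot decrease $T-\Ess_w$. Hence $\E[\Delta_w\varphi'(T-\Ess_w)]\ge0$, by Proposition~\ref{prop:ibp}. Taking expectations in
\[
\varphi(T-\Phi_w(T))\ge\varphi(T-\Ess_w)+\Delta_w\varphi'(T-\Ess_w)
\]
gives (\ref{cx}).

For (\ref{exp}), put $y=t^*-g_w(t^*)$ and $\varphi(x)=(|x/N-y|-\epsilon)^+$. Then
\[
\epsilon\,\P\big(|(T-\Ess_w)/N-y|>2\epsilon\big)\le\E\,\varphi(T-\Phi_w(T)).
\]
By (\ref{approx}), there is a $\delta>0$ such that, for large $N$, the variable on the right vanishes when $|T/N-t^*|\le\delta$. Its second moment is bounded, by Lemma~\ref{lem:h}. So its mean is exponentially small, by Proposition~\ref{prop:T} and Cauchy--Schwarz. Thus $(T-\Ess_w)/N$ and $T/N$ both converge at an exponential rate, and so does $\Ess_w/N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fluct}}

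By (\ref{approx}), with probability tending to one,
\[
\Ess_w/N=g_w(T/N)+\Delta_w/N+O(1/N).
\]
If $q_{I_N}\ge2$ then $s_N\le N^{1/4}$, while $\E|\Delta_w/N|=O(N^{-1/3})$ by Theorem~\ref{thm:main}. On this event the result follows from Proposition~\ref{prop:T}. It remains to suppose that $q_p=1$, and to find the joint limit of $X_N=(T-Nt^*)/\sqrt N$ and $\Delta_w/\sqrt N$ on $\{I_N=p\}$.

Put $z_0=0$. Choose $\delta>0$ and $\alpha\in(\frac12,1)$ so that $z_{p-1}<t^*-4\delta$, $t^*+2\delta\le t_1$, and $(1-t)\beta''(t)<\alpha$ for $|t-t^*|\le2\delta$. Let $c=\lfloor(t^*-2\delta)N\rfloor$. By Proposition~\ref{prop:T}, we may work on $\{T\ge c\}$ in place of $\{I_N=p\}$. We first show that few hyperedges are needed to get past the earlier zeros.

\begin{lemma}\label{lem:J}
Let $J$ be the number of hyperedges $e$ with $T(\Lambda-e)<c\le T(\Lambda)$. Then $J/\sqrt N\to0$ in probability.
\end{lemma}

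\begin{proof}
Let $\Pi(\Lambda)$ be the sum of $\lambda_{|A|}$ over the sets $A$ with $T(\Lambda)<c\le T(\Lambda+1_A)$. Then $\E[\Pi\mid\mathcal F]=\Phi(T)\P_T(T<c\le T+\tau)$.

Take $K$ large. With probability close to one, either $T\ge c$, or $T/N=z_i-xN^{-1/(2q)}$ for some $i<p$ and $x\in[1/K,K]$, where $q=q_i$. In the second case, consider the next $\ell=\lfloor N^{1-1/(2q)}/(2K)\rfloor$ steps. During them, (\ref{approx}) gives
\[
r(j)=1+(1-j/N)f'(j/N)+O(1/N)\le1-\epsilon,
\]
with $\epsilon$ of order $N^{-(q-1)/(2q)}$. As $\epsilon^2\ell$ has order $N^{1/(2q)}$ and $T+\ell<c$, the bound (\ref{B2}) shows that $\E[\Pi\mid\mathcal F]$ tends to zero. Hence $\Pi\to0$ in probability.

Fix $s>0$, and form $\Lambda^-$ by deleting each hyperedge independently with probability $s/\sqrt N$. Then $\Lambda^-$ and $\Lambda-\Lambda^-$ are independent Poisson hypergraphs. If $T(\Lambda^-)\ge c$, every hyperedge counted by $J$ lies in $\Lambda^-$. So (\ref{mecke}), applied to $\Lambda^-$, gives
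\[
\E[J;T(\Lambda^-)\ge c]\le\E[\Pi(\Lambda^-);T(\Lambda)<c].
\]
On $\{T(\Lambda)<c\}$ we have $\Pi(\Lambda^-)\le\Pi(\Lambda)$. Given $\Lambda^-$, this event has probability at most $\exp(-s\Pi(\Lambda^-)/\sqrt N)$. Therefore, for any $K$,
\[
N^{-1/2}\,\E[J;T(\Lambda^-)\ge c]\le\E\min(\Pi/\sqrt N,K)+\sup_{x\ge K}xe^{-sx}.
\]
Letting $N\to\infty$ and then $K\to\infty$, we see that the left side tends to zero. Finally, by Lemma~\ref{lem:influence}, for large $N$,
\[
\P(J>0,\ T(\Lambda^-)<c)\le\P(T(\Lambda)\ge c)-\P(T(\Lambda^-)\ge c)\le s .
\]
Since $s$ is arbitrary, the lemma follows.
\end{proof}

On $\{T\ge c\}$ we have $|\Delta_w-\Delta^c_w|\le J\sup_k|w_k|$, so we may replace $\Delta_w$ by $\Delta^c_w$. Put $H=T-\Ess^c-N(t^*-g(t^*))$. The next lemma says that $\Delta^c_w$ is asymptotically normal and independent of $H$.

\begin{lemma}\label{lem:stein}
For every real $s$ and all bounded weights $w$,
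\[
\E\big[e^{\im(sH+\Delta^c_w)/\sqrt N};T\ge c\big]=e^{-Q(w)/2}\,\E\big[e^{\im sH/\sqrt N};T\ge c\big]+o(1).
\]
\end{lemma}

\begin{proof}
For $0\le\theta\le1$, let $F_\theta=1_{\{T\ge c\}}e^{\im(sH+\theta\Delta^c_w)/\sqrt N}$ and $\psi(\theta)=\E F_\theta$. By Proposition~\ref{prop:ibp},
\begin{equation}\label{psi}
\psi'(\theta)=\frac{\im}{\sqrt N}\,\E\Big[1_{\{T\ge c\}}\sum_{A\text{ pivotal}}w_{|A|}\lambda_{|A|}\big(F_\theta(\Lambda+1_A)-F_\theta(\Lambda)\big)\Big].
\end{equation}
Let $\Omega_0\in\mathcal F$ be the event that $|T/N-t^*|\le\delta$ and no essential $e$ has $c-\delta N\le T(\Lambda-e)<c$. By (\ref{mecke}), the mean number of such $e$ is $\E[\Phi(T);c-\delta N\le T<c]$. So Proposition~\ref{prop:T} and Lemma~\ref{lem:h} show that $\{T\ge c\}\sm\Omega_0$ has exponentially small probability, and makes an exponentially small contribution to (\ref{psi}).

Work on $\Omega_0$, and add a hyperedge over a pivotal set $A$. Let $L=\lfloor N^{1/3}\rfloor$ and $\bar\tau=\min(\tau,L)$. Let $\sigma_w$ be the total weight found in the first $\bar\tau$ steps of the restarted exploration, and put
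\[
\zeta=\sigma_w-\Phi_w(T+\bar\tau)+\Phi_w(T).
\]
Each of $\bar\tau$, $\sigma_{\one}$ and $|\zeta|$ is at most a constant multiple of $B_\alpha$. By (\ref{B2}) and Lemma~\ref{lem:tree}, with conditional probability $1-O(N^{-2/3})$ the domain is a tree and $\tau\le L$.

Suppose this happens. Then Lemma~\ref{lem:add}(ii) applies. The $\tau$ new hyperedges have $T(\Lambda'-e)\ge T\ge c$. An essential hyperedge $e$ of $\Lambda$ satisfies $V^*(\Lambda'-e)\cap V^*=V^*(\Lambda-e)$, by the proof of that lemma, and so
\[
T(\Lambda-e)\le T(\Lambda'-e)\le T(\Lambda-e)+\tau .
\]
By the definition of $\Omega_0$, it is counted in $\Ess^c_w(\Lambda')$ if and only if it is counted in $\Ess^c_w(\Lambda)$. Thus $H$ is unchanged, and $\Delta^c_w$ increases by $w_{|A|}+\zeta$. Expanding the exponential in (\ref{psi}), we obtain
\begin{equation}\label{psi2}
\psi'(\theta)=-\theta\,\E\Big[F_\theta\,\frac{\Phi_{w^2}(T)+\Phi_w(T)\,\E_T\zeta}N;\ \Omega_0\Big]+O(N^{-1/6}).
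\end{equation}

Now let $n/N\to t^*$. By optional stopping and (\ref{dPhi}),
\[
\E_n\zeta=\E_n\sum_{j=n}^{n+\bar\tau-1}\mu_w(j),\qquad\E_n\sigma_{\one}=\E_n\sum_{j=n}^{n+\bar\tau-1}r(j)=(\gamma+o(1))\,\E_n\bar\tau .
\]
Also $\sigma_{\one}=\bar\tau-1$ with probability tending to one, and both sides are uniformly integrable. Hence $\E_n\bar\tau\to1/(1-\gamma)$, and
\[
\E_n\zeta\to\frac{g_w(t^*)}{(1-t^*)(1-\gamma)} .
\]
On $\Omega_0$, the fraction in (\ref{psi2}) is therefore bounded and tends in probability to $Q(w)$. So $\psi'(\theta)=-\theta Q(w)\psi(\theta)+o(1)$, uniformly in $\theta$. Integrating gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Let $\kappa=1-g'(t^*)=1-\gamma+\beta'(t^*)$, which is positive. On $\{T\ge c\}$,
\[
\frac{H+\Delta^c}{\sqrt N}=\frac{T-\Phi(T)-N(t^*-g(t^*))}{\sqrt N}=\kappa X_N+o(1)
\]
in probability, by (\ref{approx}) and Proposition~\ref{prop:T}. Apply Lemma~\ref{lem:stein} twice, with the weights $\theta w+s\one$ and $s\one$, and eliminate the characteristic function of $H$. This gives
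\[
\E\big[e^{\im(s\kappa X_N+\theta\Delta^c_w/\sqrt N)};T\ge c\big]\to\E\big[e^{\im s\kappa X};I=p\big]\,e^{-(Q(\theta w+s\one)-Q(s\one))/2}.
\]
Since $g(t^*)=(1-t^*)\beta'(t^*)$, we have
\[
Q(\theta w+s\one)-Q(s\one)=\theta^2Q(w)+\frac{2s\kappa\theta g_w(t^*)}{1-\gamma}.
\]
With $u=s\kappa$, the limit is the right side of (\ref{cf}). This is continuous in $(u,\theta)$, so L\'evy's continuity theorem gives both the existence of the limit law and convergence to it.
\end{proof}

\end{document}
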